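\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{{\bf Remark}}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T^n}
\newcommand{\bS}{\mathbb S^n}
\newcommand{\cS}{\mathcal S}
\newcommand{\gl}{\lambda}
\newcommand{\gd}{\delta}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[The vanishing discount problem without measures]
{The vanishing discount problem on a torus without Mather measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Ishii, Mitake and Tran on the
vanishing discount limit for convex, fully nonlinear, degenerate elliptic
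equations on a torus. Its key step is that the amount by which a subsolution
of the ergodic problem exceeds the normalized discounted solution is
monotone in the discount factor. This follows by applying the comparison
principle to one convex combination. No measures, duality or control
representation are used, and the coercivity-type hypothesis on the running
cost is not needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main Result}

This paper concerns the equation
\begin{equation}\label{DP}\tag{DP}
\gl u+F(x,Du,D^2u)=0 \ \ \text{ in }\ \T,
\end{equation}
with \emph{discount factor} $\gl>0$, and the \emph{ergodic problem}
\begin{equation}\label{EP}\tag{EP}
F(x,Du,D^2u)=c \ \ \text{ in }\ \T,
\end{equation}
in which both the function $u$ and the number $c$, the \emph{critical value},
are sought. Here $\T=\R^n/\Z^n$, and $F$ is a real function on
$\T\times\R^n\times\bS$, where $\bS$ stands for the real symmetric
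$n\times n$ matrices. All equations and differential inequalities are meant
in the viscosity sense.

Let $v^\gl$ solve \eqref{DP}. A compactness argument going back to Lions,
Papanicolaou and Varadhan \cite{LPV} shows, under standard hypotheses, that
$v^\gl+\gl^{-1}c$ tends to solutions of \eqref{EP} along subsequences as
$\gl\to0$. Two solutions of \eqref{EP} need not differ by a constant, and the
\emph{vanishing discount problem} asks whether the whole family converges.

For convex, coercive first-order equations, convergence was proved by Davini,
Fathi, Iturriaga and Zavidovique \cite{DFIZ}, using Mather measures built from
optimal curves. Mitake and Tran \cite{MT} treated degenerate viscous
equations by the nonlinear adjoint method. The theorem for fully nonlinear
equations is due to Ishii, Mitake and Tran \cite{IMT}, who constructed
viscosity Mather measures by means of Sion's minimax theorem. Later versions
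of this duality method use the Hahn--Banach theorem instead \cite{IS,DI}.
Recently, Ni and Zavidovique \cite{NZ} found a short proof in the first-order
case, in which the measures are time averages along truncated calibrated
curves. Without convexity, convergence can fail \cite{Zi}.

Each of these proofs constructs measures for $\gl>0$ and passes to a weak
limit. In this paper we compare the solutions for two discount factors
directly. Take $c=0$. We show that a subsolution of \eqref{EP} that lies below
$v^\gd$ also lies below $v^\gl$ for every $\gl<\gd$. Convergence of the whole
family follows at once.

\subsection{Assumptions}
We work under three conditions.
\begin{equation}\tag{F}\label{F}
\left\{\text{
\begin{minipage}{0.84\textwidth}
$F$ is continuous, $F(x,p,X)\le F(x,p,Y)$ whenever $X\ge Y$, and
$F(x,\cdot,\cdot)$ is convex for each $x\in\T$.
\end{minipage}
}\right.
\end{equation}
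\begin{equation}\tag{CP}\label{CP}
\left\{\text{
\begin{minipage}{0.84\textwidth}
For $\gl>0$ and $U\subset\T$ open, let $v$ and $-w$ be upper semicontinuous
on $\overline U$, with $v$ a subsolution and $w$ a supersolution of
$\gl u+F(x,Du,D^2u)=0$ in $U$. Then $v\le w$ on $\partial U$ implies
$v\le w$ in $U$.
\end{minipage}
}\right.
\end{equation}
\begin{equation}\tag{EC}\label{EC}
\text{The solutions $v^\gl$ of \eqref{DP}, $\gl>0$, form an equi-continuous
family on $\T$.}
\end{equation}
For $U=\T$ the boundary condition in \eqref{CP} is void.

These conditions follow from those of the main theorem of \cite{IMT}. There,
$F$ is assumed to be continuous and of the form
\begin{equation}\label{bellman}
F(x,p,X)=\sup_{\alpha\in\mathcal A}
\bigl(-\tr a(x,\alpha)X-b(x,\alpha)\cdot p-L(x,\alpha)\bigr),
\qquad a\ge0,
\end{equation}
which gives \eqref{F}. Comparison is assumed with an arbitrary right-hand side
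$\eta\in C(\T)$ (condition (CP$''$) there), and the case $\eta=0$ is
\eqref{CP}. Condition \eqref{EC} is the same. The remaining hypothesis of
\cite{IMT}, a coercivity-type condition (L) on the cost $L$, is not used here.

\subsection{Main results}
The following classical facts give meaning to the theorem. They are proved in
the Appendix.

\begin{prop}\label{basic}
Assume \eqref{F} and \eqref{CP}.
\begin{itemize}
\item[(i)] For each $\gl>0$, \eqref{DP} has exactly one solution
$v^\gl\in C(\T)$.
\item[(ii)] Assume also \eqref{EC}. There is exactly one $c\in\R$ for which
\eqref{EP} has a solution in $C(\T)$. The family
$\{v^\gl+\gl^{-1}c\}_{\gl>0}$ is relatively compact in $C(\T)$, and each of
its accumulation points as $\gl\to0$ solves \eqref{EP}.
\end{itemize}
\end{prop}

\begin{thm}\label{main}
Assume \eqref{F}, \eqref{CP} and \eqref{EC}, and let $c$ be the critical
value. As $\gl\to0$, the functions $v^\gl+\gl^{-1}c$ converge uniformly on
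$\T$ to a function $u\in C(\T)$, and $(u,c)$ solves \eqref{EP}.
\end{thm}

By the discussion above, this contains \cite[Theorem 1.4]{IMT} in full.

Several ingredients of the proof are borrowed. The convexity statement in
Lemma \ref{convex}, and the device used to prove it, come from
\cite[Lemma 2.7]{IMT}; we give a complete proof, arranged so that \eqref{CP}
suffices. Taking a convex combination of subsolutions before applying
comparison is an old idea (see \cite{Is1}). A combination with a weight of
order $\gl$ serves as a barrier in \cite[Section 3]{MNT}, for mechanical
Hamiltonians with nondegenerate wells. Comparing two accumulation points is
also the plan of \cite{IMT}, and our way of doing so is the usual argument for
Fej\'er monotone sequences \cite[Chapter 5]{BC}. What is new, to our
knowledge, is Proposition \ref{mono}, which takes the place of all the measure
theory.

\subsection*{Outline of the paper}
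Section \ref{sec2} establishes the monotonicity property. Section \ref{sec3}
deduces Theorem \ref{main} and then, as a supplement, identifies the limit.
Section \ref{sec4} lists some equations covered by the theorem. The Appendix
contains the proof of Proposition \ref{basic}.

\subsection*{Notation}
We abbreviate $F(x,Du,D^2u)$ to $F[u]$, and $\|\cdot\|$ is the norm of
$C(\T)$. For continuous $u$ and $f$, the inequality $F[u]\le f$ means that
$F[\psi](z)\le f(z)$ whenever $\psi$ is $C^2$ and $u-\psi$ has a local maximum
at $z$. As usual, it is enough to test strict local maxima. The inequality
$F[u]\ge f$ is defined in the same way with minima. Adding a constant to $u$
affects neither inequality.

\section{Monotonicity in the discount factor}\label{sec2}

Only \eqref{F} and \eqref{CP} are assumed in this section.

\subsection{Convex combinations of subsolutions}
For $C^2$ functions, the next lemma is just the convexity of $F$.

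\begin{lem}\label{convex}
Let $w,v,f\in C(\T)$ satisfy $F[w]\le0$ and $F[v]\le f$ in $\T$, and let
$0<t<1$. Then $h:=(1-t)w+tv$ satisfies $F[h]\le tf$ in $\T$.
\end{lem}

\begin{proof}
Otherwise $h-\psi$ has a strict local maximum at a point $z$ where
$F[\psi](z)>tf(z)$, for some $C^2$ function $\psi$. Choose $\ep>0$ and a small
open ball $B$ centered at $z$ such that
\begin{equation}\label{ball}
F[\psi]\ge tf+\ep \ \text{ in } B,
\qquad
(h-\psi)(z)>\max_{\partial B}\,(h-\psi).
\end{equation}
Define $g\in C(\overline B)$ by $\psi=(1-t)g+tv$.

We claim that $F[g]\ge\ep$ in $B$. Let $g-\eta$ have a local minimum at
$y\in B$, with $\eta$ of class $C^2$, and define the $C^2$ function $\zeta$ by
$\psi=(1-t)\eta+t\zeta$. Then $t(v-\zeta)=-(1-t)(g-\eta)$ has a local maximum
at $y$, so $F[\zeta](y)\le f(y)$. By \eqref{ball} and convexity,
\[
tf(y)+\ep\le F[\psi](y)\le(1-t)F[\eta](y)+tf(y).
\]
Hence $F[\eta](y)\ge\ep$, as claimed.

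Put $m=\max_{\partial B}(w-g)$. For sufficiently small $\gamma>0$,
\[
\gamma(w-m)+F[w-m]\le\frac\ep2\le\gamma g+F[g] \ \ \text{ in } B.
\]
Applying \eqref{CP} to $w-m-\ep/(2\gamma)$ and $g-\ep/(2\gamma)$, we get
$w-g\le m$ in $B$. Since $(1-t)(w-g)=h-\psi$, this contradicts \eqref{ball}.
\end{proof}

\subsection{Comparison of two discount factors}

\begin{prop}\label{mono}
Let $w\in C(\T)$ satisfy $F[w]\le0$ in $\T$. Then
\begin{equation}\label{key}
\max_{\T}\,(w-v^\gl)\le\max_{\T}\,(w-v^\gd)
\ \ \text{ for all }\ 0<\gl<\gd.
\end{equation}
\end{prop}

\begin{proof}
After adding a constant to $w$, we may suppose that the right-hand side is
zero, so that $w\le v^\gd$. Set
\[
h=\Bigl(1-\frac\gl\gd\Bigr)w+\frac\gl\gd\,v^\gd,
\]
and note that $w\le h\le v^\gd$. Since $F[v^\gd]\le-\gd v^\gd$,
Lemma \ref{convex} gives
\[
F[h]\le-\gl v^\gd\le-\gl h \ \ \text{ in }\T.
\]
Thus $h$ is a subsolution of \eqref{DP}, and \eqref{CP} yields
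$w\le h\le v^\gl$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

A function $u$ is a subsolution (supersolution) of $\gl u+F[u]-c=0$ exactly
when $u-\gl^{-1}c$ is a subsolution (supersolution) of \eqref{DP}. Replacing
$F$ by $F-c$ therefore preserves \eqref{F}, \eqref{CP} and \eqref{EC}, and
turns $v^\gl$ into $v^\gl+\gl^{-1}c$. So we may take $c=0$ in the proofs of
this section.

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
By Proposition \ref{basic} (ii), we only have to show that $\{v^\gl\}$ has at
most one accumulation point as $\gl\to0$. Let $v^{\gl_j}\to v$ and
$v^{\gd_k}\to w$ uniformly, where $\gl_j\to0$ and $\gd_k\to0$. Then $F[w]=0$,
and so \eqref{key} gives
\[
\max_{\T}\,(w-v^{\gl_j})\le\|w-v^{\gd_k}\|
\ \ \text{ whenever }\ \gl_j<\gd_k.
\]
Letting $j\to\infty$ and then $k\to\infty$, we obtain $w\le v$. By symmetry,
$w=v$.
\end{proof}

The same convex combination describes the limit without reference to
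\eqref{DP}.

\begin{cor}\label{selection}
Under the hypotheses of Theorem {\rm\ref{main}}, let $\cS$ be the set of
$w\in C(\T)$ such that
\[
F[w]\le c \quad\text{and}\quad F[\phi]\le c-\gd w \ \ \text{ in }\T
\]
for some $\gd>0$ and $\phi\in C(\T)$. Then the limit in
Theorem {\rm\ref{main}} is $u=\sup_{w\in\cS}w$.
\end{cor}

\begin{proof}
Let $w\in\cS$, with corresponding $\gd$ and $\phi$. Subtracting a constant
from $\phi$, we arrange that $\phi\le w$. For $0<\gl<\gd$, the function
$h=(1-\gl/\gd)w+(\gl/\gd)\phi$ satisfies $F[h]\le-\gl w\le-\gl h$ by
Lemma \ref{convex}. Hence $h\le v^\gl$, and letting $\gl\to0$ gives $w\le u$.

Conversely, $w_\gd:=u-\|u-v^\gd\|$ satisfies $F[w_\gd]\le0$ and
$F[v^\gd]\le-\gd v^\gd\le-\gd w_\gd$. Thus $w_\gd\in\cS$, and $w_\gd\to u$ as
$\gd\to0$.
\end{proof}

\begin{remark}
The condition involving $\phi$ plays the part of the constraint
$\int w\,d\mu\le0$, for all Mather measures $\mu$, in the selection formula of
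\cite{DFIZ}. The representations of $c$ and $\gl v^\gl$ as minima over
measures are separate results of \cite{IMT}, which we neither use nor reprove.
\end{remark}

\section{Examples}\label{sec4}

\subsection{First-order equations}
Let $F=H(x,p)$ be continuous, convex in $p$, and coercive in $p$ uniformly in
$x$. Then \eqref{CP} is classical. The bound on $\gl|v^\gl|$ in the Appendix,
together with coercivity, makes $\{v^\gl\}$ equi-Lipschitz. Theorem \ref{main}
thus gives the convergence theorem of \cite{DFIZ} on the torus.

\subsection{Second-order equations}
Theorem \ref{main} applies to all the classes of equations for which
comparison and equi-continuity are checked in \cite[Section 4]{IMT}. They
include degenerate viscous Hamilton--Jacobi equations with superlinear
Hamiltonians, uniformly elliptic Bellman equations, and fully nonlinear
equations with superquadratic growth in the gradient. It makes no difference
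to the proof whether the set $\mathcal A$ in \eqref{bellman} is compact.

\section*{Appendix}

We use two basic facts about viscosity solutions, valid for every continuous,
degenerate elliptic $F$.
\begin{itemize}
\item \emph{Perron's method} (\cite{Is2}, \cite[Section 4]{CIL}). Suppose that
\eqref{CP} holds for $U=\T$, and that \eqref{DP} has a continuous subsolution
and a continuous supersolution. Then it has a continuous solution lying
between them.
\item \emph{Stability} (\cite[Section 6]{CIL}). If $F[u_j]=f_j$ in $\T$, and
$u_j\to u$ and $f_j\to f$ in $C(\T)$, then $F[u]=f$ in $\T$.
\end{itemize}

\begin{proof}[Proof of Proposition {\rm\ref{basic}}]
(i) With $M=\|F(\cdot,0,0)\|$, the constants $-M/\gl$ and $M/\gl$ are a
subsolution and a supersolution of \eqref{DP}. Perron's method gives a
solution $v^\gl\in C(\T)$ with $\gl|v^\gl|\le M$, and it is unique by
\eqref{CP}.

(ii) Since $\T$ is compact and connected, \eqref{EC} makes the functions
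$v^\gl-v^\gl(0)$ uniformly bounded. By the Arzel\`a--Ascoli theorem, there are
$\gl_j\to0$, $u_0\in C(\T)$ and $c\in\R$ such that
$v^{\gl_j}-v^{\gl_j}(0)\to u_0$ and $\gl_jv^{\gl_j}\to-c$ uniformly. By
stability, $F[u_0]=c$.

Now let $(u_1,c_1)$ be any solution of \eqref{EP}. The functions
$u_1-\|u_1\|-\gl^{-1}c_1$ and $u_1+\|u_1\|-\gl^{-1}c_1$ are a subsolution and
a supersolution of \eqref{DP}, so \eqref{CP} gives
\[
\|v^\gl+\gl^{-1}c_1\|\le2\|u_1\| \ \ \text{ for all }\gl>0.
\]
It follows that $c_1=-\lim_{\gl\to0}\gl v^\gl(0)=c$. This bound and \eqref{EC}
also show that $\{v^\gl+\gl^{-1}c\}_{\gl>0}$ is relatively compact. Finally,
\[
F[v^\gl+\gl^{-1}c]=c-\gl\,(v^\gl+\gl^{-1}c),
\]
and the right-hand side tends to $c$ uniformly as $\gl\to0$. By stability,
every accumulation point solves \eqref{EP}.
\end{proof}

\end{document}
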